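\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{open}{Open Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\NT}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{\large The Size of the Set of Finite Radial Variation\\
for Bloch and Normal Harmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uller and Riegler showed that a Bloch function $b$ on the unit ball of
$\mathbb{R}^d$ has a radius on which $|\nabla b|e^b$ is integrable. We prove that
the endpoints of such radii have Hausdorff dimension $d-1$ in every cap, and that
the same holds for nontangential approach in every bounded Lipschitz domain. On the
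ball we determine all Hausdorff gauges for which this set always has positive
measure, and we obtain the sharp dimension bound for the larger class of normal
harmonic functions. The method also bounds Jones' variational integral on
nontangentially accessible domains, which answers a question of M\"uller and Riegler.
\end{abstract}

\section{Introduction}

Let $\Ball$ be the unit ball of $\mathbb{R}^d$, $d\ge2$, and $\Sph$ the unit sphere.
For a harmonic function $u$ on $\Ball$ put
\[
\Rad(u)=\Big\{\xi\in\Sph:\ \int_0^1|\nabla u(r\xi)|\,e^{u(r\xi)}\,dr<\infty\Big\}.
\]
Jones and M\"uller \cite{JM} settled Anderson's conjecture by showing that
$\Rad(b)\neq\emptyset$ for Bloch functions $b$ on the disc. The main theorem of
M\"uller and Riegler \cite{MR} is that $\Rad(b)\ne\emptyset$ in every dimension.
Our subject is the size of this set.

For \emph{positive} harmonic functions, the points of finite variation have full
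Hausdorff dimension in the disc (Bourgain \cite{Bo}) and in $C^2$ domains (Mozolyako
and Havin \cite{MH}). In Lipschitz domains, Fromherz, M\"uller and Riegler \cite{FMR}
obtained the lower bound $(d-1)/2$. Fromherz \cite{Fr} obtained $d-2+\gamma$, with
$\gamma\in(0,1]$ depending on the domain, even for the variation over a cone.
For Bloch functions, the dimension results known to us are planar. O'Neill \cite{ON}
proved dimension one for a special class. For $b=\log|\varphi'|$ with $\varphi$
conformal, dimension one is stated in the introduction of \cite{JM2}, and we claim no
novelty for that case.

Let $\Omega\subset\mathbb{R}^d$ be a bounded domain and
$\delta(x)=\dist(x,\partial\Omega)$. A harmonic function $b$ on $\Omega$ is a
\emph{Bloch function} if $\|b\|=\sup\delta|\nabla b|<\infty$. For
$\xi\in\partial\Omega$ and $0<\kappa\le1$ let
\[
\Gamma_\kappa(\xi)=\{z\in\Omega:\delta(z)\ge\kappa|z-\xi|\}.
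\]
To treat segments and cones together, call a measure $\mu$ on $\Gamma_\kappa(\xi)$ a
\emph{$\kappa$-approach to $\xi$} if $\mu(B(x,\delta(x)/4))\le\delta(x)$ for all
$x\in\Omega$. Arc length on a segment in $\Gamma_\kappa(\xi)$ is an example, and so is
$\delta^{1-d}\,dz$ on all of $\Gamma_\kappa(\xi)$. The variation of $f$ up to the point
$y$ is
\[
V_\mu f(y)=\int_{\{|z-\xi|\ge|y-\xi|\}}|\nabla f(z)|\,d\mu(z).
\]
Let $\NT(u)$ be the set of $\xi\in\partial\Omega$ such that
$\int|\nabla u|e^u\,d\mu<\infty$ for every $\kappa$ and every $\kappa$-approach $\mu$
to $\xi$. On the ball, $\NT(u)\subset\Rad(u)$. Throughout, $U$ denotes an arbitrary
nonempty relatively open subset of $\partial\Omega$.

\begin{theorem}\label{Bloch}
Let $b$ be a Bloch function on a bounded Lipschitz domain $\Omega\subset\mathbb{R}^d$.
Then
\[
\dim(\NT(b)\cap U)=d-1 .
\]
More precisely, for $0<\eps\le\eps_0$ there is a set $Z\subset \NT(b)\cap U$ with
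$\dim Z\ge d-1-C\eps^2$ such that
\begin{equation}\label{linear}
\sup_{y\in\Gamma_\kappa(\xi)}\big(b(y)+c_\kappa\,\eps\,V_\mu b(y)\big)<\infty
\end{equation}
for all $\xi\in Z$, all $\kappa$ and all $\kappa$-approaches $\mu$ to $\xi$. The
positive constants $\eps_0,C$ depend only on $\Omega$, and $c_\kappa>0$ only on
$\Omega$ and $\kappa$.
\end{theorem}

\paragraph*{Remark}
On the ball, \eqref{linear} shows that for small $\eps$ the set
\[
\Rad_\eps(b)=\Big\{\xi\in\Sph:\ \sup_{r<1}\Big(b(r\xi)+\eps\int_0^r|\nabla b(t\xi)|\,dt\Big)<\infty\Big\}
\]
has dimension at least $d-1-C_d\,\eps^2$ in every cap.

\medskip
The Bloch condition can be weakened. A harmonic function is \emph{normal} if
$\delta|\nabla u|/(1+|u|)$ is bounded. Bloch functions and positive harmonic functions
are normal. (The customary definition has $1+u^2$ in the denominator. It gives the
same class: where $|u|\ge1$ it forces $u$ to keep its sign on a ball of radius
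$c\delta$, and Harnack's inequality applies.) We write NTA for nontangentially
accessible in the sense of \cite{JK}.

\begin{theorem}\label{normal}
Let $u$ be a normal harmonic function on a bounded NTA domain $\Omega$. Then $\NT(u)$
is dense in $\partial\Omega$. If moreover $\delta^\alpha u$ is bounded below for some
$\alpha\ge0$, then
\[
\dim(\NT(u)\cap U)\ge
\begin{cases}
d-1-\alpha&\text{if }\Omega=\Ball,\\
d-1-2\alpha&\text{if $\Omega$ is a Lipschitz domain.}
\end{cases}
\]
\end{theorem}

For positive $u$ we may take $\alpha=0$. This raises the bounds of \cite{FMR,Fr} quoted
above to the optimal value $d-1$. On the ball, both theorems are sharp.

\begin{theorem}\label{sharp}
Let $\Omega=\Ball$.
\begin{enumerate}
\item[(a)] There are a Bloch function $b$ and $c>0$ with
$\dim\Rad_\eps(b)\le d-1-c\eps^2$ for $0<\eps\le1$.
\item[(b)] Let $\varphi$ be a Hausdorff gauge. Then $\mathcal H^\varphi(\Rad(b))>0$ for
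all Bloch functions $b$ if and only if $\liminf_{t\to0}\varphi(t)/t^s>0$ for some
$s<d-1$.
\item[(c)] For $0<\alpha\le d-1$ there is a normal harmonic $u$ with $\delta^\alpha u$
bounded and $\dim\Rad(u)=d-1-\alpha$.
\item[(d)] If $\Psi\ge1$ and $\Psi(t)\to\infty$ as $t\to0$, there is a harmonic $u$ with
$\delta|\nabla u|\le C\Psi(\delta)$ and $\Rad(u)=\emptyset$.
\end{enumerate}
\end{theorem}

Part (b) separates finite variation from the angular derivative problem, where Makarov
\cite{Ma2} found the critical gauge $t\sqrt{\log(1/t)\log\log\log(1/t)}$.

Our argument relates to earlier ones as follows.
\begin{enumerate}
\item In \cite{JM,MR} a theorem on positive harmonic functions is applied in a sequence
of subdomains. We use one random walk on the whole domain instead.
\item The walk carries a small mean-zero perturbation which turns variation into drift.
This idea is due to Bourgain \cite{Bo} and was developed for boundary kernels in
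\cite{MH,Fr}. We apply it to averages over interior balls and combine it with a Doob
transform.
\item We pass from random paths to cones by an inequality of Ancona's type \cite{An2}.
Its proof below is a variant of the box argument of Bass and Burdzy \cite{BB}.
\end{enumerate}

The same walk solves Open Problem 3 of \cite{MR} (numbered as in the arXiv version).
That problem concerns Jones' variational integral, which was bounded for the ball and
for bounded simply connected plane domains in \cite{MR}, and for $C^{1,\mathrm{Dini}}$
domains in \cite{Fr}. A modified integral on starlike Lipschitz domains is also treated
in \cite{Fr}.

\begin{theorem}\label{Jones}
Let $\Omega$ be a bounded NTA domain, $G$ its Green function with pole $x_0$, and
$k^\Omega$ the Martin kernel normalized at $x_0$. For a positive harmonic function $u$
put
\[
J(\xi)=\int_\Omega|\nabla u(z)|\,k^\Omega(z,\xi)
\Big(|\nabla G(z)|+\frac{G(z)}{\delta(z)}\Big)dz .
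\]
Then $J(\xi)\le C(\Omega,x_0)\,u(x_0)$ for some $\xi\in\partial\Omega$, and
$\{J<\infty\}$ is dense in $\partial\Omega$. If $\Omega$ is a Lipschitz domain, then
$\dim(\{J<\infty\}\cap U)=d-1$.
\end{theorem}

Section \ref{prel} collects standard facts. Theorems \ref{Bloch} and \ref{normal} are
proved in section \ref{main}, Theorem \ref{sharp} in section \ref{examples} and Theorem
\ref{Jones} in section \ref{secJones}. Section \ref{last} lists what remains open.

\section{Preliminaries}\label{prel}

Let $\Omega$ be a bounded NTA domain of diameter $R$; bounded Lipschitz domains are of
this type. Fix $x_0\in\Omega$. We write
\begin{gather*}
\Delta(\xi,r)=\partial\Omega\cap B(\xi,r),\qquad B_x=B(x,\delta(x)/4),\qquad
A_x=B(x,\delta(x)/100),\\
\Lambda(x,y)=2+\frac{|x-y|}{\min(\delta(x),\delta(y))}.
\end{gather*}
Note that $\delta(x)/\delta(y)\le\Lambda(x,y)$. Positive constants $c,C,N$ depend only
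on $\Omega$, $x_0$ and the number $K$ in \eqref{f} below. Constants $C'$ may also depend
on the other data fixed in the argument at hand.

\paragraph*{Corkscrews and chains:}
There is $\kappa_0>0$ such that for $\xi\in\partial\Omega$ and $0<r\le2R$ some point
$a=a(\xi,r)\in\Omega$ satisfies $|a-\xi|\le r$ and $\delta(a)\ge\kappa_0r$. Any
$x,y\in\Omega$ are joined by a chain
\begin{equation}\label{chain}
x=y_0,\dots,y_n=y,\qquad y_{i+1}\in A_{y_i},\qquad n\le C\log\Lambda(x,y).
\end{equation}
Both facts are standard consequences of the definition in \cite{JK}.

\paragraph*{Harmonic measure:}
Let $\omega^x$ be harmonic measure and $\omega=\omega^{x_0}$. By the boundary H\"older
estimate \cite[Section 4]{JK} there is $\gamma>0$ such that Brownian motion started at
$x$ satisfies
\begin{equation}\label{holder}
\operatorname{Prob}\big(\text{it leaves $B(x,r)$ before it leaves $\Omega$}\big)
\le C(\delta(x)/r)^\gamma .
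\end{equation}
In particular $\omega^x(\partial\Omega\cap B(x,C\delta(x)))\ge1/2$. In a Lipschitz domain
$\omega$ has an $L^2$ density with respect to surface measure $\sigma$ (Dahlberg
\cite{Da}), and in the ball the density is bounded. Hence
\begin{equation}\label{dahlberg}
\omega(E)\le C\sigma(E)^\theta,
\end{equation}
with $\theta=1/2$ for Lipschitz domains and $\theta=1$ for the ball.

\paragraph*{Harmonic functions:}
For harmonic $u$ and $a\in\mathbb{R}$ we have the interior estimate
\begin{equation}\label{interior}
\delta(x)\sup_{B(x,\delta(x)/8)}|\nabla u|\le \frac{C_d}{|B_x|}\int_{B_x}|u-a| .
\end{equation}
We also need that
\begin{equation}\label{notinfty}
\liminf_{x\to\zeta}u(x)<\infty\quad\text{for some }\zeta\in U.
\end{equation}
Suppose not, and take a ball $B$ centred in $U$ with
$\overline B\cap\partial\Omega\subset U$. Then $u\ge-C'$ on $\Omega\cap B$. By the
minimum principle, $u+C'$ dominates every multiple of the harmonic measure of
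$\partial\Omega\cap B$ in $\Omega\cap B$. By \eqref{holder} that harmonic measure is
positive near the centre of $B$, a contradiction.

\paragraph*{Green function and Martin kernel:}
These facts are needed only for Theorem \ref{Jones}. Given $z\in\Omega$, let $z^*$ be a
nearest boundary point. Put $\Delta_j=\Delta(z^*,2^j\delta(z))$ and
$a_j=a(z^*,2^j\delta(z))$, for $j\ge0$ up to the first index with $2^j\delta(z)>R$, and
put $\Delta_{-1}=\emptyset$. After decreasing $\gamma$ we have
\begin{gather}
G(z)\le C\delta(z)^{2-d}\omega(\Delta_0)\quad(z\notin B_{x_0}),\qquad
\frac{\omega(\Delta_0)}{\omega(\Delta_j)}\le C\omega^{a_j}(\Delta_0),\label{JK1}\\
k^\Omega(z,\xi)\le\frac{C2^{-\gamma j}}{\omega(\Delta_j)}\qquad
(\xi\in\Delta_j\setminus\Delta_{j-1}).\label{JK2}
\end{gather}
See \cite[Lemmas 4.8--4.14]{JK}. Scales comparable to $R$ are covered by Harnack's
inequality.

\section{Proof of Theorems 1 and 2}\label{main}

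We proceed in five steps.
\begin{enumerate}
\item We construct a random walk which converges to the boundary.
\item We show that, given its endpoint, it visits each ball $A_z$ in a cone at that
point with probability bounded below.
\item We estimate the dimension of its exit distribution.
\item We transfer a variation estimate from the path to the cone.
\item We specialize to Bloch functions and to normal functions.
\end{enumerate}

\paragraph*{Construction of the walk:}
Let $P(x,\cdot)$ be normalized Lebesgue measure on $B_x$. We write $P_x$ for the law of
the Markov chain $(X_k)$ with this kernel and $X_0=x$, and similarly for other kernels.
This chain can be realized as Brownian motion observed at successive exit times from
balls with random radii. The first lemma is a discrete form of the existence of strong
barriers \cite{An1}.

\begin{lemma}\label{gap}
There are $\beta>0$ and $\rho_0\in(0,1)$, depending only on $\Omega$, with
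$P^k\delta^\beta\le C\rho_0^k\,\delta^\beta$ for all $k$.
\end{lemma}

\begin{proof}
Let $s(x)$ be the $P_x$-expectation of $\sup_{k\ge0}\delta(X_k)^{\gamma/2}$. Then
$Ps\le s$, and \eqref{holder} gives $\delta^{\gamma/2}\le s\le C\delta^{\gamma/2}$. At
each step, $\delta(X_{k+1})\le\frac78\delta(X_k)$ with conditional probability at least
$4^{-d}$. So there are $n$ and $c$ such that $t=s(X_n)/s(x)$ satisfies
$P_x(t\le1/4)\ge c$ for all $x$. From
$\sqrt t=\frac12(1+t)-\frac12(1-\sqrt t)^2$ we get $P^n\sqrt s\le(1-c/8)\sqrt s$. Since
also $P\sqrt s\le\sqrt s$, the lemma follows with $\beta=\gamma/4$.
\end{proof}

Fix $\eps_0\in(0,1/2]$ with $\rho:=(1+\eps_0)\rho_0<1$, and let $0\le\eps\le\eps_0$. Let
$v$ be continuous on $\Omega$, and let $f\in C^1(\Omega)$ satisfy
\begin{equation}\label{f}
\delta|\nabla f|\le K,\qquad F:=e^f\ \text{is subharmonic}.
\end{equation}
Define
\begin{align*}
\tilde P(x,dy)&=\frac{F(y)}{PF(x)}\,P(x,dy),\qquad
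e(x,y)=\operatorname{sign}\big(v(y)-\tilde Pv(x)\big),\\
t(x,y)&=\frac12\Big(e(x,y)-\int e(x,w)\,\tilde P(x,dw)\Big),\\
Q(x,dy)&=(1+\eps t(x,y))\,\tilde P(x,dy).
\end{align*}
The function $t(x,\cdot)$ has $\tilde P(x,\cdot)$-mean zero, and $|t|\le1$. Hence $Q$ is
a Markov kernel, and
\begin{equation}\label{drift}
Qv=\tilde Pv+\frac\eps2\,m,\qquad\text{where }
m(x)=\int|v(y)-\tilde Pv(x)|\,\tilde P(x,dy).
\end{equation}
The oscillation of $f$ on $B_x$ is at most $K$, so $\tilde P$ and $Q$ lie between $cP$
and $CP$. Since $PF\ge F$, the density of $Q_x$ with respect to $P_x$ on
$\sigma(X_0,\dots,X_k)$ is at most
\begin{equation}\label{density}
D_k\,\frac{F(X_k)}{F(x)},\qquad\text{where }
D_k=\prod_{i=1}^k\big(1+\eps t(X_{i-1},X_i)\big).
\end{equation}
From now on $\E_x$ is expectation under $Q_x$. Lemma \ref{gap} and \eqref{density} give
\begin{equation}\label{decay}
\E_x\,\frac{\delta(X_k)^\beta}{F(X_k)}\le C\rho^k\,\frac{\delta(x)^\beta}{F(x)} .
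\end{equation}
Let $\tau_z=\min\{k\ge0:X_k\in A_z\}$.

\begin{lemma}\label{basic}
For $x,y\in\Omega$ the following hold.
\begin{enumerate}
\item[(i)] $Q_x(\Lambda(x,X_k)\le L)\le C\rho^kL^N$ for $L\ge2$.
\item[(ii)] Almost surely $\sup_ke^{c_0k}\delta(X_k)<\infty$, where
$c_0=c_0(\Omega,K)>0$, and $X_k$ converges to a point $X_\infty\in\partial\Omega$.
\item[(iii)] $Q_x(\tau_y<\infty)\ge\Lambda(x,y)^{-N}$. If $h=Qh\ge0$, then
$h(y)\le\Lambda(x,y)^Nh(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{chain}, the values of $\delta^\beta/F$ at $x$ and $y$ differ by a factor of at
most $\Lambda(x,y)^N$. So (i) follows from \eqref{decay} and Markov's inequality. Taking
$L=2\rho^{-k/(2N)}$ and using the Borel--Cantelli lemma and the boundedness of $\Omega$,
we get the first claim of (ii). Convergence follows from
$|X_{k+1}-X_k|\le\delta(X_k)/4$.

For (iii), first let $y\in A_x$ and $w\in B_y$. Every $x'$ within $\delta(x)/100$ of
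$(x+w)/2$ satisfies $x'\in B_x$ and $w\in B_{x'}$. Hence $P(y,\cdot)\le CP^2(x,\cdot)$,
and so $Q(y,\cdot)\le CQ^2(x,\cdot)$. For arbitrary $x,y$, the chain \eqref{chain} now
gives $Q(y,\cdot)\le C^nQ^{n+1}(x,\cdot)$. Apply this to $1_{A_y}$ and to $h$, and
increase $N$.
\end{proof}

If $f=0$ and $\eps=0$, then $Q=P$, and $X_\infty$ has law $\omega^x$.

\paragraph*{Visits to a cone:}

\begin{lemma}\label{visit}
For $M\ge1$ there is $p=p(\Omega,K,M)>0$ with the following property. If $x,z\in\Omega$,
and $E\subset\partial\Omega\cap B(z,M\delta(z))$ is a Borel set with
$\delta(z)\le M\dist(x,E)$, then
\[
Q_x(\tau_z<\infty,\ X_\infty\in E)\ge p\,Q_x(X_\infty\in E).
\]
\end{lemma}

The condition on $x$ holds in particular when $\delta(z)\le M\delta(x)$.

\begin{proof}
Constants in this proof may depend on $M$. Parts (i) and (iii) of Lemma \ref{basic} are
scale invariant, so we may take $\delta(z)/(4M)$ as the unit of length. Both sides are
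additive in $E$. We may therefore assume $E\subset\Delta(\xi,1)$ with $\xi\in E$, and
then $|x-\xi|\ge4$. Put
\[
h(y)=Q_y(X_\infty\in E),\qquad g(y)=Q_y(\tau_z<\infty).
\]
Then $Qh=h$ and $Qg\le g$. By Lemma \ref{basic}(iii),
\begin{equation}\label{crude}
h(y)\le C\delta(y)^{-N}h(z),\qquad g(y)\ge c\,\delta(y)^N\qquad
(y\in\Omega\cap B(\xi,6)).
\end{equation}

Suppose that $2\le|y-\xi|\le5$ and $\eta:=\delta(y)\le1/100$. Start the walk at $y$ and
let
\[
T=\min\{k\ge1:\ \delta(X_k)\ge\min(2\eta,k^{-2})\}.
\]
For $k\le T$ we have
\[
|X_k-y|\le\frac14\Big(\eta+\sum_{i\ge1}\min(2\eta,i^{-2})\Big)
\le\frac14\big(\eta+2\sqrt{2\eta}\big)\le\sqrt\eta .
\]
Thus $X_\infty\notin E$ if $T=\infty$, and $h(y)=\E_y[h(X_T);T<\infty]$.

If $T=k$ and $\delta(X_k)<2\eta$, then $k^{-2}\le\delta(X_k)<2\eta$, and so
$\Lambda(y,X_k)\le4k^2$. Lemma \ref{basic}(i) and \eqref{crude} give
\begin{align*}
\E_y[h(X_T);\,T<\infty,\ \delta(X_T)<2\eta]
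&\le Ch(z)\sum_{k>(2\eta)^{-1/2}}k^{4N}\rho^k\\
&\le C\eta^{N+1}h(z)\le C\eta\,h(z)g(y).
\end{align*}
On the remaining event we use $\E_y[g(X_T);T<\infty]\le g(y)$. With $\sup\emptyset=0$,
the result is
\begin{equation}\label{step}
\frac{h(y)}{g(y)}\le C\eta\,h(z)+
\sup\Big\{\frac{h(y')}{g(y')}:\ \delta(y')\ge2\eta,\ |y'-y|\le\sqrt\eta\Big\}.
\end{equation}

Now start from a point with $3\le|y-\xi|\le4$ and iterate \eqref{step} until $\delta$
exceeds $1/100$. Since $\delta$ at least doubles each time, the total displacement is at
most $\frac1{10}\sum_{i\ge0}2^{-i/2}<1$. So \eqref{step} remains applicable, and the error
terms add up to at most $Ch(z)$. At the final point $h/g\le Ch(z)$ by \eqref{crude}.
Therefore
\[
h(y)\le Ch(z)g(y)\qquad\text{whenever }3\le|y-\xi|\le4 .
\]
Every path from $x$ to $E$ visits this shell, because
$|X_{k+1}-\xi|\ge\frac34|X_k-\xi|$. Stopping at the first visit gives
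$h(x)\le Ch(z)g(x)$. Finally, $h\ge c\,h(z)$ on $A_z$, so
\[
Q_x(\tau_z<\infty,\,X_\infty\in E)=\E_x[h(X_{\tau_z});\tau_z<\infty]
\ge c\,h(z)g(x)\ge p\,h(x).\qedhere
\]
\end{proof}

\paragraph*{The exit distribution:}
Let $\nu$ be the law of $X_\infty$ under $Q_{x_0}$. Given an almost surely finite random
variable $Y$ and $\eta>0$, put
\[
Z_L=\{\xi:\ Q_{x_0}(Y>L\mid X_\infty=\xi)\le\eta\},\qquad L=1,2,\dots
\]
These sets cover $\partial\Omega$ up to a $\nu$-null set, and
\begin{equation}\label{cond}
Q_{x_0}(Y>L,\ X_\infty\in E)\le\eta\,\nu(E)\qquad\text{for Borel sets }E\subset Z_L .
\end{equation}
When we apply Lemma \ref{visit} we always take $M\ge R/\delta(x_0)$, so that its
condition on $x$ holds for $x=x_0$.

\begin{lemma}\label{size}
\begin{enumerate}
\item[(i)] If $\limsup_{x\to\zeta}f(x)>-\infty$ for some $\zeta\in U$, then $\nu(U)>0$.
\item[(ii)] Let $\Omega$ be a Lipschitz domain, $\eps>0$, and $\delta^\alpha F$ bounded.
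Then every set of dimension less than $d-1-(\alpha+C_1\eps^2)/\theta$ is $\nu$-null,
where $C_1=2/c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{visit} with $z=x_0$, $E=\partial\Omega\setminus U$ and $M$ large,
and then sum \eqref{decay} over $k$. For $x$ near $\zeta$ this gives
\[
Q_x(X_\infty\notin U)\le C'Q_x(\tau_{x_0}<\infty)\le C'\delta(x)^\beta/F(x).
\]
The right side is less than $1$ for some such $x$. Lemma \ref{basic}(iii), applied to
$h(y)=Q_y(X_\infty\in U)$, gives $\nu(U)>0$.

(ii) We have
$\int(1+\eps t)\,dQ(x,\cdot)=\int(1+\eps t)^2\,d\tilde P(x,\cdot)\le1+\eps^2$.
Hence $\sum_ke^{-2\eps^2k}D_k$ has finite expectation, and
\[
Y=\sup_k\big(e^{-2\eps^2k}D_k+e^{c_0k}\delta(X_k)\big)
\]
is almost surely finite. Take $M\ge2/\kappa_0$ in Lemma \ref{visit}, and form the sets
$Z_L$ with $\eta=p/2$. Fix $L$.

Let $W$ be a union of $n$ surface balls $\Delta(\xi_l,r)$ with the same radius $r\le R$.
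Put $z_l=a(\xi_l,r)$ and $\tau=\min_l\tau_{z_l}$. Split $W\cap Z_L$ into disjoint Borel
sets $E_l\subset\Delta(\xi_l,r)$. Applying Lemma \ref{visit} and \eqref{cond} to each of
them and adding, we get
\[
\eta\,\nu(W\cap Z_L)\le Q_{x_0}(\tau<\infty,\ Y\le L).
\]
On this event $cr\le\delta(X_\tau)\le Le^{-c_0\tau}$, and therefore
\[
D_\tau F(X_\tau)/F(x_0)\le C'r^{-\alpha-C_1\eps^2}.
\]
The last inequality depends only on the path up to time $\tau$. So \eqref{density} yields
\[
\nu(W\cap Z_L)\le C'r^{-\alpha-C_1\eps^2}P_{x_0}(\tau<\infty).
\]
The harmonic function $x\mapsto\omega^x(\bigcup_l\Delta(\xi_l,Cr))$ is $P$-invariant, and
it is at least $1/2$ on $\bigcup_lA_{z_l}$. Optional stopping and \eqref{dahlberg} give
\begin{equation}\label{count}
\nu(W\cap Z_L)\le C'r^{-\alpha-C_1\eps^2}(nr^{d-1})^\theta ,
\end{equation}
with $C'$ independent of $W$, $n$ and $r$.

Let $s<d-1-(\alpha+C_1\eps^2)/\theta$. For every $j_0$, a set of dimension less than $s$
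can be covered by surface balls of radii $2^{-j}$, $j\ge j_0$, with at most $2^{js}$ balls
of radius $2^{-j}$. The corresponding bounds \eqref{count} form the tail of a convergent
geometric series. Hence the set meets each $Z_L$ in a $\nu$-null set.
\end{proof}

\paragraph*{From the path to the cone:}

\begin{proposition}\label{var}
Let $v=f$ and $\eps>0$. In addition to \eqref{f}, assume that
\begin{equation}\label{reg}
\delta(x)\sup_{B(x,\delta(x)/8)}|\nabla f|\le
K\inf_{a\in\mathbb{R}}\frac1{|B_x|}\int_{B_x}|f-a|\qquad(x\in\Omega).
\end{equation}
Then for $\nu$-almost every $\xi$, every $\kappa$ and every $\kappa$-approach $\mu$ to
$\xi$,
\[
\sup_{y\in\Gamma_\kappa(\xi)}\big(c_\kappa\eps V_\mu f(y)-f(y)\big)<\infty
\qquad\text{and}\qquad\int|\nabla f|e^{-f}d\mu<\infty .
\]
Here $c_\kappa>0$ depends only on $\Omega$, $x_0$, $K$ and $\kappa$.
\end{proposition}

\begin{proof}
Jensen's inequality gives $\tilde Pf=P(F\log F)/PF\ge\log PF\ge f$. By \eqref{drift},
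\[
Qf\ge f+\frac\eps2\,m .
\]
Put $\Sigma_k=\sum_{i\le k}m(X_i)$ and $d_i=f(X_{i+1})-Qf(X_i)$. The oscillation of $f$ on
$B_x$ is at most $K$. Hence $m\le K$, and the martingale difference $d_i$ has conditional
variance at most $Cm(X_i)$. Since $\sum_im(X_i)(1+\Sigma_i)^{-2}\le1$, the martingale
$\sum_id_i/(1+\Sigma_i)$ is bounded in $L^2$ and converges almost surely. By summation by
parts, $\sum_{i\le k}d_i$ is bounded if $\Sigma_\infty<\infty$, and is $o(\Sigma_k)$
otherwise. It follows that
\[
Y=\sup_k\Big(\frac\eps4\Sigma_k-f(X_k)\Big)<\infty\qquad\text{almost surely}.
\]

It suffices to treat $\kappa=1,\frac12,\frac13,\dots$, one value at a time. Take
$M\ge2/\kappa$ in Lemma \ref{visit}, and form the sets $Z_L$ for this $Y$ with
$\eta=p^2/2$. Almost every $\xi$ lies in the support of $\nu|_{Z_L}$ for some $L$. Fix such
$\xi$ and $L$, and let $y\in\Gamma_\kappa(\xi)$. Then $E=Z_L\cap\Delta(\xi,|y-\xi|)$ has
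$\nu(E)>0$.

Let $\Gamma^y=\{z\in\Gamma_\kappa(\xi):|z-\xi|\ge|y-\xi|\}$. For $z\in\Gamma^y$ consider
the event
\[
H_z=\{Y\le L,\ X_\infty\in E,\ \text{and }X_i\in A_z,\ X_k\in A_y
\text{ for some }i\le k\}.
\]
The set $E$ lies in $B(z,M\delta(z))$ and in $B(y,M\delta(y))$, and
$\delta(y)\le\delta(z)/\kappa\le M\delta(x)$ for $x\in A_z$. We can thus apply Lemma
\ref{visit} twice, using the strong Markov property at $\tau_z$. Together with
\eqref{cond} this gives
\begin{equation}\label{Hz}
Q_{x_0}(H_z)\ge(p^2-\eta)\,\nu(E)=\eta\,\nu(E).
\end{equation}

Consider a path which has $Y\le L$ and visits $A_y$, and let $k$ be the time of its last
visit. If $X_i\in A_z$, then $z\in B(X_i,\delta(X_i)/8)$. By \eqref{reg} and the
definition of an approach, the integral of $|\nabla f|\,d\mu$ over this ball is at most
$Cm(X_i)$. So for this path
\[
\int_{\Gamma^y}1_{H_z}|\nabla f(z)|\,d\mu(z)\le C\Sigma_k
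\le\frac{4C}\eps\,(f(y)+K+L).
\]
Such paths exist by \eqref{Hz}, so the right side is nonnegative. For all other paths the
left side is zero. Integrate over $\{X_\infty\in E\}$, use \eqref{Hz}, and divide by
$\nu(E)$. We obtain
\[
\eta\,V_\mu f(y)\le\frac{4C}\eps\,(f(y)+K+L),
\]
which is the first assertion.

By the definition of $V_\mu f$, the set $\{V_\mu f\le t\}$ has $|\nabla f|\,d\mu$-measure at
most $t$. Hence
\[
\int|\nabla f|e^{-f}d\mu\le C'\int|\nabla f|e^{-c_\kappa\eps V_\mu f}d\mu
\le C'\int_0^\infty e^{-c_\kappa\eps t}dt<\infty.\qedhere
\]
\end{proof}

\paragraph*{Proof of Theorem \ref{Bloch}:}
Take $v=f=-\lambda b$, where $\lambda>0$ and $\lambda\|b\|\le\eps^2$. By \eqref{interior},
conditions \eqref{f} and \eqref{reg} hold with $K=K(d)$. By \eqref{chain},
$\delta^\alpha e^f$ is bounded for $\alpha=C\eps^2$. Let $Z$ be the set of points of $U$ at
which Proposition \ref{var} holds. By \eqref{notinfty} and Lemma \ref{size}, $Z$ has
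positive $\nu$-measure, and $\dim Z\ge d-1-C\eps^2$.

Dividing the first assertion of the proposition by $\lambda$ gives \eqref{linear}. The last
two lines of its proof, with $-b$ in place of $f$, show that \eqref{linear} implies
$Z\subset\NT(b)$. Letting $\eps\to0$ gives $\dim(\NT(b)\cap U)=d-1$. \qed

\paragraph*{Proof of Theorem \ref{normal}:}
Take $v=f=-\operatorname{arsinh}u$. Then $\delta|\nabla f|$ is bounded because $u$ is
normal. The function $F=\sqrt{1+u^2}-u$ is a convex function of $u$, hence subharmonic.

In \eqref{reg} it is enough to consider $a\in f(B_x)$. On $B_x$ the function $\cosh f$ is
comparable to $\cosh f(x)$, and
\[
|\nabla u|=|\nabla f|\cosh f,\qquad |u+\sinh a|\le C'|f-a|\cosh f(x).
\]
So \eqref{reg}, with a larger $K$, follows from \eqref{interior}.

Let $\xi$ be a point at which Proposition \ref{var} holds. Then $f$ is bounded below on each
$\Gamma_\kappa(\xi)$, so on that set
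\[
|\nabla u|e^u=|\nabla f|\,(\cosh f)\,e^{-\sinh f}\le C'|\nabla f|e^{-f}.
\]
Thus $\nu$-almost every point lies in $\NT(u)$. Density follows from \eqref{notinfty} and
Lemma \ref{size}(i). Since $F\le1+2\max(-u,0)$, the dimension bounds follow from Lemma
\ref{size}(ii) as $\eps\to0$. \qed

\section{Proof of Theorem 3}\label{examples}

In this section $\Omega=\Ball$, and we call $(1-t)\xi$ the point at depth $t$ on the radius
to $\xi$.

\paragraph*{Building blocks:}
Let
\[
\Theta(x,y)=\sum_{j=1}^510^{12j-j^2}e^{-jy}\cos jx .
\]
For every real $x$, Dirichlet's approximation theorem gives $l\in\{1,\dots,5\}$ with
$\cos lx\ge1/2$. At $y=(12-2l)\log10$ we then have
\begin{equation}\label{theta}
\Theta(x,y)=10^{l^2}\sum_{j=1}^5 10^{-(j-l)^2}\cos jx\ge10\,(0.5-0.21)=2.9 .
\end{equation}
Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-3/4,3/4]$. For
$i\in\{1,2\}$ let $v_{n,i}$ be the Poisson integral of
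$\phi_{n,i}(\zeta)=\chi(\zeta_i)\Theta(n\zeta_i,0)$.

\begin{lemma}\label{block}
We have
\begin{equation}\label{B1}
|v_{n,i}|\le C\min\big(1,(n\delta)^{-1}\big),\qquad
\delta|\nabla v_{n,i}|\le C\min\big((n\delta)^{1/2},(n\delta)^{-1}\big).
\end{equation}
If $n\ge n_0$ and $|\xi_i|\le3/4$, then $v_{n,i}\ge2$ at some depth in $[1/n,40/n]$ on the
radius to $\xi$. For continuous $\psi$, the last statement also holds for the Poisson
integral of $\psi\phi_{n,i}$ at those $\xi$ where $\psi(\xi)=1$, with $n_0$ depending on
$\psi$.
\end{lemma}

\begin{proof}
The function $\Theta(\cdot,0)$ has a bounded primitive, and the spherical gradient of
$\zeta_i$ does not vanish on the support of $\chi(\zeta_i)$. The spherical gradient of the
Poisson kernel has $L^1$ norm at most $C/\delta$. One integration by parts therefore gives
$|v_{n,i}|\le C/(n\delta)$. The other bounds in \eqref{B1} follow from the maximum
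principle, from \eqref{interior}, and from $\|\phi_{n,i}\|_{C^{1/2}}\le Cn^{1/2}$.

Magnify by the factor $n$ around $\xi$. The Poisson kernel at $(1-y/n)\xi$ then converges in
$L^1$ to the Poisson kernel of a half-space at height $y$. The spherical gradient of
$\zeta_i$ at $\xi$ has length $\sqrt{1-\xi_i^2}$. Hence
\[
v_{n,i}\big((1-y/n)\xi\big)-\Theta\Big(n\xi_i,\,y\sqrt{1-\xi_i^2}\Big)\to0
\qquad(n\to\infty),
\]
uniformly for $|\xi_i|\le3/4$ and $1\le y\le40$. A continuous factor with $\psi(\xi)=1$
does not change the limit. Now use \eqref{theta}.
\end{proof}

Let $i(k)=1$ for odd $k$ and $i(k)=2$ for even $k$. Call $k$ \emph{good for $\xi$} if
$|\xi_{i(k)}|\le3/4$. For each $\xi\in\Sph$, all odd or all even $k$ are good.

By \eqref{B1} there is $C_2>40$ such that $|v_{n,i}|\le1$ at depth $C_2/n$. For an integer
$q>\max(C_2,n_0)$ put $v_k=v_{q^k,i(k)}$. Let $I_k$ be the part of the radius to $\xi$ with
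depths in $[q^{-k},C_2q^{-k}]$. These segments are disjoint, and Lemma \ref{block} gives
\begin{equation}\label{lac}
\int_{I_k}|\nabla v_k|\ge1\quad(k\text{ good}),\qquad
\int_{I_k}|\nabla v_l|\le Cq^{-|k-l|/2},
\end{equation}
with $C$ independent of $q$. Fix $q$ so large that the bounds on the right, summed over
$l\neq k$, total at most $1/4$. By \eqref{B1} there is $C_3\ge1$ such that every series
$b=\sum_{k\ge1}\lambda_kv_k$ with $|\lambda_k|\le1$ satisfies $\|b\|+|b(0)|\le C_3$.

The next lemma is a form of Makarov's exponential estimate \cite{Ma1}.

\begin{lemma}\label{cover}
Let $\|b\|+|b(0)|\le C_3$, $0<t<1/2$ and $0<\eta\le1$. Then the set
\[
\Big\{\xi\in\Sph:\ \min_{r\le1-t}b(r\xi)\le-\eta\log(1/t)\Big\}
\]
can be covered by at most $Ct^{1-d+c\eta^2}$ sets of diameter at most $t$.
\end{lemma}

\begin{proof}
Let $\lambda=\eta/(2C_3^2)$, and let $I(r)$ be the mean of $e^{-\lambda b}$ over $r\Sph$.
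Then $I$ is nondecreasing and $(r^{d-1}I')'\le\lambda^2C_3^2r^{d-1}(1-r)^{-2}I$. Hence
$I'\le\lambda^2C_3^2I/(1-r)$, and $I(1-t)\le Ct^{-\lambda^2C_3^2}$. The $L^2$ radial maximal
theorem for the subharmonic function $e^{-\lambda b/2}$ gives
\[
\int_{\Sph}\max_{r\le1-t}e^{-\lambda b(r\xi)}\,d\sigma(\xi)\le Ct^{-\lambda^2C_3^2}.
\]
On the $t$-neighbourhood of the set in question, the integrand is at least
$ct^{-\lambda\eta}$. So this neighbourhood has measure at most $Ct^{\eta^2/(4C_3^2)}$, which
gives the covering.
\end{proof}

\paragraph*{Part (a):}
Let $b=\sum_kv_k$. By \eqref{lac},
$\int_0^{1-t}|\nabla b(r\xi)|\,dr\ge c\log(1/t)-C$ for all $\xi$. So if
$\xi\in\Rad_\eps(b)$, then $b((1-t)\xi)\le-\frac12c\eps\log(1/t)$ for all small $t$. Lemma
\ref{cover} with $t=2^{-j}$, $j\to\infty$, gives the dimension bound.

\paragraph*{Part (b):}
The condition is sufficient by Theorem \ref{Bloch}. Suppose that it fails. Choose
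$t_j\to0$ with $\varphi(t_j)\le t_j^{d-1-j^{-5}}$, and define integers $N_j$ by
$q^{-2N_j-2}<t_j\le q^{-2N_j}$. We can arrange that $N_j\ge\max(4N_{j-1},j^6)$. Put
\[
w_j=\sum_{N_j<k\le2N_j}v_k,\qquad b=\sum_j\frac{w_j}{N_j}.
\]
For good $k\in(N_j,2N_j]$, \eqref{lac} gives
$\int_{I_k}|\nabla b|\ge\frac3{4N_j}-Cq^{-N_j/4}$. Hence $\int|\nabla b|=\infty$ on every
radius, and $b$ is unbounded below on every radius ending in $\Rad(b)$. Each $w_j$ is
bounded, so
\[
\Rad(b)\subset\limsup_jW_j,\qquad
W_j=\big\{\xi:\ \inf_rw_j(r\xi)\le-N_j/j^2\big\}.
\]
By \eqref{B1}, $w_j$ varies by at most $C$ over the depths $(0,t_j]$ of any radius. For
large $j$, Lemma \ref{cover} with $\eta=cj^{-2}$ therefore covers $W_j$ by
$Ct_j^{1-d+cj^{-4}}$ sets of diameter at most $t_j$. Since
$\sum_jt_j^{cj^{-4}-j^{-5}}<\infty$, we get $\mathcal H^\varphi(\Rad(b))=0$.

\paragraph*{Part (c):}
Put $s=d-1-\alpha$ and $[w]=|w|+\delta|\nabla w|$.

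We first describe a discretization. Let $\phi$ be a function on $\Sph$ with $|\phi|\le C$.
Partition $\Sph$ into the Voronoi cells $D$ of a maximal $\ell$-separated set, with $\ell$
small. Within distance $\ell/4$ of the centre of $D$, choose a compact subset of $\Sph$ of
dimension $s$ carrying a probability measure $m_D$ with $m_D(B(\zeta,r))\le C(r/\ell)^s$. A
Cantor set will do, or a point if $s=0$. Let $w$ be the Poisson integral of
$\sum_D(\int_D\phi\,d\sigma)\,m_D$. Then, uniformly in $\ell$,
\begin{equation}\label{disc}
|w|\le C\delta^{-\alpha},\qquad\delta|\nabla w|\le C(1+|w|).
\end{equation}
Indeed, if $\delta(x)\ge\ell/100$, then $|w|\le C$ on $B_x$. Otherwise at most one of the
compact sets meets $B(x,\ell/5)$. Its contribution to $w$ has constant sign and modulus at
most $C(\ell/\delta)^\alpha$, and the sum of the others is bounded by $C$ on $B_x$. So
\eqref{disc} follows from Harnack's inequality and \eqref{interior}. As $\ell\to0$, the
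measures converge weakly to $\phi\,d\sigma$.

We now choose functions $w_k$ of this type by induction. Let $u_{k-1}=\sum_{l<k}w_l$. It is
the Poisson integral of a measure on a compact set $S_k$ of dimension at most $s$. Choose an
open set $O_k\supset S_k$ of $(s+1/k)$-dimensional Hausdorff content less than $2^{-k}$.
Choose a continuous $\psi_k:\Sph\to[0,1]$ which equals $1$ off $O_k$ and vanishes near
$S_k$. Then choose $r_k<\min(2^{-k},1/n_{k-1})$ so small that
\[
[u_{k-1}](x)\le2^{-k}\qquad\text{if }\dist(x,\supp\psi_k)\le r_k ,
\]
and put $T_k=\{x\in\Ball:\dist(x,\supp\psi_k)<r_k\}$.

The functions $\psi_k\phi_{n,i(k)}$ tend weakly to $0$ as $n\to\infty$. For $x\notin T_k$,
the Poisson kernel at $x$ and $\delta(x)$ times its $x$-gradient are bounded and
equicontinuous near $\supp\psi_k$. Take $n_k>40/r_k$ large, and then discretize
$\psi_k\phi_{n_k,i(k)}$ with $\ell$ small. Using Lemma \ref{block}, we obtain $w_k$ such
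that
\begin{enumerate}
\item $[w_k]\le2^{-k}$ off $T_k$;
\item if $\xi\notin O_k$ and $k$ is good for $\xi$, then $w_k\ge1$ at some depth in
$[1/n_k,40/n_k]$ on the radius to $\xi$.
\end{enumerate}

The series $u=\sum_kw_k$ converges locally uniformly. If $k$ is the last index with
$x\in T_k$, then $[u-w_k](x)\le2^{1-k}$. If there is no such index, then $[u](x)\le1$. So
$u$ satisfies \eqref{disc}.

Let $\xi\notin O_k$, and let $k$ be good for $\xi$. On the radius to $\xi$ we have
$|u|\le3\cdot2^{-k}$ at depth $r_k$, and $u\ge1-2^{1-k}$ at a smaller depth. If this happens
for infinitely many $k$, then $e^u$ has infinite variation on the radius. Hence
$\Rad(u)\subset\limsup_kO_k$, a set of dimension at most $s$. Theorem \ref{normal} gives
the reverse inequality.

\paragraph*{Part (d):}
Let $C_4$ bound all $|v_{n,i}|$, and choose
$\lambda_k\ge k+C_4\sum_{l<k}\lambda_l$. Inductively choose $t_k<1/n_{k-1}$ with
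$\Psi\ge2^k\lambda_k$ on $(0,t_k)$, and then $n_k>n_{k-1}$ so large that
$\lambda_k[v_{n_k,i(k)}]\le2^{-k}$ where $\delta\ge t_k$. Put
$u=\sum_k\lambda_kv_{n_k,i(k)}$. By \eqref{B1},
$\delta|\nabla u|\le C\sum_k2^{-k}\Psi(\delta)$. If $k$ is good for $\xi$, then at the point
given by Lemma \ref{block} we have $u\ge2\lambda_k-C_4\sum_{l<k}\lambda_l-1\ge k$. So $e^u$
is unbounded on every radius, and $\Rad(u)=\emptyset$. (MacLane \cite{Mac} constructed
slowly growing holomorphic functions without radial limits; this example is of the same
kind.) \qed

\section{Proof of Theorem 4}\label{secJones}

Use the walk of section \ref{main} with $f=0$, $v=-u$ and $\eps>0$. Put
$\pi(z)=Q_{x_0}(\tau_z<\infty)$. By \eqref{drift}, $Qu=u-\frac\eps2m$. Since $u>0$, this
gives $\E_{x_0}\sum_im(X_i)\le2u(x_0)/\eps$. If $X_i\in A_z$, then
$z\in B(X_i,\delta(X_i)/8)$, and $\delta(z)|\nabla u(z)|\le Cm(X_i)$ by \eqref{interior}.
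Fubini's theorem yields
\begin{equation}\label{occupation}
\int_\Omega|\nabla u(z)|\,\delta(z)^{1-d}\,\pi(z)\,dz\le\frac C\eps\,u(x_0).
\end{equation}

We claim that for all sufficiently small $\eps$, in the notation of \eqref{JK1},
\begin{equation}\label{claim}
\omega(\Delta_0)\int k^\Omega(z,\xi)\,d\nu(\xi)\le C\pi(z)\qquad(z\in\Omega).
\end{equation}
Let $x\in A_{a_j}$. Lemma \ref{visit} for the unperturbed walk, Harnack's inequality and
\eqref{JK1} give
\[
P_x(\tau_z<\infty)\ge c\,\omega^x(\Delta_0)\ge c\,\omega(\Delta_0)/\omega(\Delta_j).
\]
We have $\Lambda(x,\cdot)\le C2^j$ on $A_z$. So Lemma \ref{basic} shows that
\[
P_x(\tau_z<\infty)\ge c2^{-Nj},\qquad P_x(n<\tau_z<\infty)\le C\rho^n2^{Nj}.
\]
Hence $P_x(\tau_z\le n)\ge\frac12P_x(\tau_z<\infty)$ for some $n\le C(j+1)$. As
$Q\ge(1-\eps)P$, it follows that
\[
Q_x(\tau_z<\infty)\ge c\,(1-\eps)^{Cj}\,\omega(\Delta_0)/\omega(\Delta_j).
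\]
Lemma \ref{visit} also gives $\pi(a_j)\ge c\,\nu(\Delta_j)$. By the strong Markov property
at $\tau_{a_j}$,
\[
\omega(\Delta_0)\,\frac{\nu(\Delta_j)}{\omega(\Delta_j)}\le C(1-\eps)^{-Cj}\pi(z).
\]
Multiply by $2^{-\gamma j}$, sum over $j$ and use \eqref{JK2}. This proves \eqref{claim}
whenever $(1-\eps)^{-C}\le2^{\gamma/2}$.

The ball $B(x_0,\delta(x_0)/2)$ contributes at most $Cu(x_0)$ to $J(\xi)$, by Harnack's
inequality and the local integrability of $G$ and $\nabla G$. Outside this ball,
$|\nabla G|+G/\delta\le CG/\delta\le C\delta^{1-d}\omega(\Delta_0)$ by \eqref{JK1}. Now
\eqref{claim} and \eqref{occupation} give
\[
\int J\,d\nu\le\frac C\eps\,u(x_0).
\]
Since $\nu$ is a probability measure, one fixed $\eps$ gives the first assertion. Density
follows from Lemma \ref{size}(i). The dimension statement follows from Lemma \ref{size}(ii)
with $\alpha=0$ and $\eps\to0$. \qed

\section{Discussion and Related Open Problems}\label{last}

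\paragraph*{The exponent in Lipschitz domains:}
The factor $2$ in Theorem \ref{normal} comes only from \eqref{dahlberg}. The proof gives
$d-1-\alpha/\theta$ for every $\theta$ for which \eqref{dahlberg} holds. We have shown this
to be sharp for the ball, but not for other domains when $\alpha>0$.

\begin{open}
What is the best lower bound for $\dim\NT(u)$, in terms of $d$ and $\alpha>0$, that is valid
in all bounded Lipschitz domains?
\end{open}

\paragraph*{The constant in the codimension:}
By Theorems \ref{Bloch} and \ref{sharp}(a), the largest codimension of $\Rad_\eps(b)$ in
$\Sph$ is comparable to $\eps^2$ for small $\eps$. Our two constants do not match.

\begin{open}
Does $\eps^{-2}\sup_b\,(d-1-\dim\Rad_\eps(b))$, with the supremum over all Bloch functions on
$\Ball$, converge as $\eps\to0$? If so, what is the limit?
\end{open}

\begin{thebibliography}{99}\small
\bibitem{An1} A. Ancona, On strong barriers and an inequality of Hardy for domains in
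$\mathbb{R}^n$, \emph{J. London Math. Soc.} 34 (1986).
\bibitem{An2} A. Ancona, Negatively curved manifolds, elliptic operators, and the Martin
boundary, \emph{Ann. of Math.} 125 (1987).
\bibitem{BB} R. F. Bass and K. Burdzy, A boundary Harnack principle in twisted H\"older
domains, \emph{Ann. of Math.} 134 (1991).
\bibitem{Bo} J. Bourgain, On the radial variation of bounded analytic functions on the disc,
\emph{Duke Math. J.} 69 (1993); Boundedness of variation of convolution of measures,
\emph{Math. Notes} 54 (1993).
\bibitem{Da} B. E. J. Dahlberg, Estimates of harmonic measure, \emph{Arch. Rational Mech.
Anal.} 65 (1977).
\bibitem{Fr} J. Fromherz, Variational estimates for nonnegative harmonic functions,
arXiv:2607.26663.
\bibitem{FMR} J. Fromherz, P. F. X. M\"uller and K. Riegler, Bounding radial variation of
positive harmonic functions on Lipschitz domains, arXiv:2501.18273.
\bibitem{JK} D. S. Jerison and C. E. Kenig, Boundary behavior of harmonic functions in
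non-tangentially accessible domains, \emph{Adv. Math.} 46 (1982).
\bibitem{JM} P. W. Jones and P. F. X. M\"uller, Radial variation of Bloch functions,
\emph{Math. Res. Lett.} 4 (1997).
\bibitem{JM2} P. W. Jones and P. F. X. M\"uller, Addendum to: Universal covering maps and
radial variations, ESI preprint 725 (1999).
\bibitem{Mac} G. R. MacLane, Holomorphic functions, of arbitrarily slow growth, without radial
limits, \emph{Michigan Math. J.} 9 (1962).
\bibitem{Ma1} N. G. Makarov, On the distortion of boundary sets under conformal mappings,
\emph{Proc. London Math. Soc.} 51 (1985).
\bibitem{Ma2} N. G. Makarov, Smooth measures and the law of the iterated logarithm,
\emph{Math. USSR-Izv.} 34 (1990).
\bibitem{MH} P. A. Mozolyako and V. P. Havin, Boundedness of variation of a positive harmonic
function along the normals to the boundary, \emph{Algebra i Analiz} 28 (2016).
\bibitem{MR} P. F. X. M\"uller and K. Riegler, Radial variation of Bloch functions on the unit
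ball of $\mathbb{R}^d$, \emph{Ark. Mat.} 58 (2020), 161--178; arXiv:1812.01513.
\bibitem{ON} M. D. O'Neill, Anderson's conjecture for domains with fractal boundary,
\emph{Rocky Mountain J. Math.} 30 (2000).
\end{thebibliography}

\end{document}
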